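\documentclass[a4paper, reqno, english]{smfart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Zp{\mathbb{Z}^2_{\mathrm{prim}}}
\newcommand\x{\mathbf{x}}
\newcommand\ba{\mathbf{a}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cR{\mathcal{R}}
\newcommand\fS{\mathfrak{S}}
\newcommand\Nm{\mathrm{N}}
\newcommand\dif{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Conics and Ch\^atelet surfaces]{Counting on conics and Manin's conjecture for Ch\^atelet surfaces with a cubic factor}
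\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of de la Bret\`eche and Browning that
the Manin--Peyre conjecture holds for the Ch\^atelet surface $y^2+z^2=f(x)$
when $f$ has an irreducible cubic factor. The points are counted one conic at
a time, without descent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $f\in\ZZ[x]$ be a separable polynomial of degree $3$ or $4$, and let $X$
be the Ch\^atelet surface over $\QQ$ with affine equation
\begin{equation}\label{eq:chat}
y^2+z^2=f(x).
\end{equation}
Write $N(B)$ for the number of points of $X(\QQ)$ of anticanonical height at
most $B$. We use the same model and height as de la Bret\`eche and Browning
\cite{BB}, and recall them in \S\ref{s:conics}. According to Manin's
conjecture \cite{FMT}, in the form given to it by Peyre \cite{P}, one should
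have $N(B)\sim c_XB(\log B)^{r_X-1}$, where $r_X$ is the Picard rank and
$c_X$ is an explicit constant. If $f$ has a cubic factor that is irreducible
over $\QQ$, then $r_X=2$. Our purpose is to give a simpler proof of the
following result, which is \cite[Theorem 1]{BB}.

\begin{thm}\label{main}
Suppose that $f$ has an irreducible cubic factor. Then $N(B)\sim c_XB\log B$
as $B\to\infty$, where $c_X>0$ is Peyre's constant.
\end{thm}

An upper bound of the right order was found earlier by Browning \cite{Br},
and a lower bound by Iwaniec and Munshi \cite{IM}. Other factorisations of
$f$ are treated in \cite{BBP,BT,De}. More recently Woo \cite{W} has obtained
an asymptotic formula for all Ch\^atelet surfaces over $\QQ$, building on the
methods of these papers, though without identifying the constant with Peyre's
in general.

Write $\x=(u,v)$ and $F(\x)=v^4f(u/v)=L(\x)C(\x)$, where $L$ is a linear form
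and $C$ is an irreducible cubic form, both over $\ZZ$. The problem is to
count solutions of $y^2+z^2=t^2F(\x)$. In \cite{BB} the sum over $\x$ is taken
before the sum over $t$. This leads to an infinite family of torsors, indexed
by several M\"obius variables. One then needs an asymptotic formula on each
torsor, an upper bound that is uniform over the family, and a calculation to
recombine the constants.

We sum over $t$ first, which leaves a single sum over $\x$. Let $\chi$ be the
non-principal character modulo $4$. For a non-zero $n\in\ZZ_p$ of valuation
$\nu=\nu_p(n)$, put
$$
g_p(n)=
\begin{cases}
1+\nu\frac{p-1}{p+1}, & \mbox{if $p\equiv 1 \pmod 4$},\\
\frac12\big(1+(-1)^\nu\big), & \mbox{if $p\equiv 3 \pmod 4$},\\
\frac12\big(1+\chi(2^{-\nu}n)\big), & \mbox{if $p=2$}.
\end{cases}
$$
Let $g(n)=\prod_pg_p(n)$ for $n\in\NN$, and let
$$
\sigma_p=\int_{\ZZ_p^2\setminus p\ZZ_p^2}g_p(F(\x))\,\dif\x.
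$$
We denote the set of primitive vectors in $\ZZ^2$ by $\Zp$.

\begin{thm}\label{mean}
The product $\fS=\prod_p\sigma_p$ converges to a positive number. If
$\cR\subset\RR^2$ is a bounded Jordan measurable set on which $F>0$, then
$$
\lim_{T\to\infty}\frac1{T^2}\sum_{\x\in\Zp\cap T\cR}g(F(\x))=2\,\fS\vol(\cR).
$$
\end{thm}

The number of points on a fibre is governed by an explicit Euler product, and
so the asymptotic formula for $N(B)$ follows from Theorem \ref{mean} in a
page. Moreover $g_p(n)$ is proportional to the $p$-adic volume of the fibre,
so that Peyre's constant is recognised by Fubini's theorem.

The second simplification lies in the proof of Theorem \ref{mean}. One
multiplicative majorant $G$ controls the boundary of $\cR$, the high powers
of small primes, and the difference between $g$ and $1*\chi$ at large primes.
All three can therefore be discarded at the outset. What remains is an
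asymptotic formula in one fixed square and one fixed residue class, with no
uniformity required, in which only primes of good reduction occur as moduli.
No $2$-adic changes of variables and no exact root counts at bad primes are
needed. Theorem \ref{mean} takes the place of the auxiliary estimate
\cite[Theorem 2]{BB}, whose error term we neither use nor recover.

The underlying devices are not new. Our decomposition of divisor sums in
Lemma \ref{l:class} is the one used in \cite{BB}, which follows Heath-Brown
\cite{HB}. It relies on three estimates, whose analogues are quoted in
\cite{BB} without proof. We need only modest forms of them, and we prove these
in full. Lemma \ref{l:erdos} uses the method of Erd\H{o}s \cite{E}, Shiu
\cite{S} and Nair \cite{N} (compare \cite{BB06}). Lemma \ref{l:hooley} is a
crude version of an argument of Hooley \cite{Ho}. Lemma \ref{l:lod} uses the
shortest vector argument of Daniel \cite{Da}. Counting by conics appears in
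\cite{BB11}, where the factor $1+\nu\frac{p-1}{p+1}$ also arises, and in
\cite{FLS,HBL}. Woo \cite{W} sums over $t$ first in bounding certain cuspidal
terms. Fixing the small primes by a congruence is the familiar ``$W$-trick''.

\section{Upper bounds}\label{s:upper}

Theorem \ref{mean} is invariant under $\mathrm{GL}_2(\ZZ)$. After moving the
content of $L$ into $C$, we may therefore assume until the end of
\S\ref{s:small} that
$$
F(\x)=v\,C(\x).
$$
Implied constants may always depend on $F$, and $|\x|=\max\{|u|,|v|\}$. Squares
have their sides parallel to the axes. We write $\tau$ for the divisor
function and $\Omega(n)$ for the number of prime factors of $n$, counted with
multiplicity. Put $c_0=C(1,0)$ and $R=2|c_0\disc(C)|\neq0$, and note that
\begin{equation}\label{eq:gcd}
\gcd(v,C(\x))\mid c_0\qquad(\x\in\Zp).
\end{equation}

Let $\rho(n)$ be the number of roots of $C(x,1)$ modulo $n$, and let $K$ be
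the cubic field generated by a complex root. If $p\nmid R$ and $\nu\geq1$,
then $\rho(p^\nu)=\rho(p)\leq3$ is the number of prime ideals of $K$ of norm
$p$. Since $i\notin K$, the ray class character
$\mathfrak a\mapsto\chi(\Nm\mathfrak a)$ is non-principal. By the classical
theory of Hecke $L$-functions (see \cite[Chapter 5]{IK}), the series
\begin{equation}\label{eq:L}
L(1,\chi)=\sum_{n}\frac{\chi(n)}n,\qquad
L_K(1,\chi)=\sum_{\mathfrak a}\frac{\chi(\Nm\mathfrak a)}{\Nm\mathfrak a},
\end{equation}
ordered by norm, converge to non-zero values, and their Euler products
converge to the same values. In particular $\sum_p\chi(p)/p$ and
$\sum_p\chi(p)\rho(p)/p$ converge.

We will use Mertens' estimates, and Brun's sieve in the following form
\cite[Theorem 2.2]{HR}. If $1\leq y\leq Y$, and $k_p\leq3$ residue classes are
removed modulo each prime $p\leq y$, then
$O(Y\exp(-\sum_{p\leq y}k_p/p))$ integers remain in any interval of length
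$Y$. Put
$$
\kappa(n)=\exp\Big(\sum_{p\mid n}\frac3p\Big),
$$
so that $\kappa\leq\tau^3$ and $\kappa(n)\ll(\log\log 3n)^3$. In upper bounds
we extend non-negative multiplicative functions to $\ZZ$ by $h(-n)=h(n)$ and
$h(0)=0$.

\begin{lemma}\label{l:erdos}
Let $P(u,v)$ be either $C(u,v)$ or $u$, and let $\rho_P(p)$ be $\rho(p)$ or
$1$ accordingly. Let $h$ be multiplicative, with $0\leq h\leq\tau^A$. Suppose
that $M\geq2$, that $0<|v|\leq M^2$, and that $I\subset[-M^2,M^2]$ is an
interval of length $M$. Then
$$
\sum_{\substack{u\in I\\ \gcd(u,v)=1}}h(P(u,v))
\ll_A\kappa(v)M\exp\Big(\sum_{p\leq M}\frac{\rho_P(p)(h(p)-1)}p\Big).
$$
\end{lemma}

\begin{proof}
Let $\rho_v(a)$ count the classes $u$ modulo $a$ with $a\mid P(u,v)$ and
$\gcd(u,v,a)=1$. This is multiplicative in $a$. The resultant of $P$ and
$\partial P/\partial u$ divides $R$, so one of these forms has valuation at
most $m=\nu_p(R)$ at any point with $p\nmid\gcd(u,v)$. When $\nu>2m$, Hensel's
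lemma therefore shows that each $u$ counted by $\rho_v(p^\nu)$ is congruent
modulo $p^{\nu-m}$ to one of the at most three zeros of $P(\cdot,v)$ in
$\ZZ_p$. Hence $\rho_v(p^\nu)\ll1$ for all prime powers. If $p\nmid R$, then
$\rho_v(p)$ is $\rho_P(p)$ for $p\nmid v$ and $0$ for $p\mid v$. It thus
suffices to bound our sum by $O(M\Pi)$, where
$$
\Pi=\exp\Big(\sum_{p\leq M}\frac{\rho_v(p)(h(p)-1)}p\Big)\gg(\log M)^{-3}.
$$

Write $n=|P(u,v)|\ll M^6$, and assume that $n\neq0$. We have
$h(b)\ll M^{1/24}$ for all $b\mid n$. There are $O(M^{1/8}\cdot M^{3/4})$
values of $u$ for which $n$ is divisible by a prime power $p^\nu>M^{1/4}$ with
$p\leq M^{1/8}$. They contribute $O(M^{11/12})$, and we discard them.

For the remaining $u$, list the prime powers exactly dividing $n$ in
increasing order of the primes. Let $a$ be the longest initial product not
exceeding $M^{1/2}$, and write $n=ab$. Let $j\geq8$ be the least integer such
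that every prime factor of $b$ exceeds $M^{1/j}$. Then $j\ll\log M$ and
$\Omega(b)\ll j$, so that $h(b)\leq e^{cj}$ for a constant $c\geq1$. Hence
$$
h(b)\ll\min\{e^{cj},M^{1/24}\}=M^{\theta/8},\qquad
\theta=\theta_j=\min\Big\{\frac{8cj}{\log M},\frac13\Big\}.
$$
We claim that $a$ has no prime factor exceeding $M^{4/j}$, and that
$a^\theta\gg M^{\theta/4}$. Both statements are trivial if $j=8$. If $j>8$,
the least prime factor $p$ of $b$ satisfies $p\leq M^{1/(j-1)}\leq M^{1/8}$,
which gives the first. The power of $p$ in $b$ is then at most $M^{1/4}$, so
that $a>M^{1/4}$ by maximality, which gives the second. Thus
$$
h(n)=h(a)h(b)\ll M^{-\theta/8}h(a)a^\theta.
$$

Given $j$ and $a$, the integer $u$ lies in one of $\rho_v(a)$ classes modulo
$a$, and it avoids $\rho_v(p)$ classes modulo each $p\leq M^{1/j}$ with
$p\nmid aR$. As $M/a\geq M^{1/2}$, the sieve and Mertens' theorem show that
the number of such $u$ is
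$$
\ll j^3\,\frac{M\rho_v(a)\kappa(a)}{a}
\exp\Big(-\sum_{p\leq M}\frac{\rho_v(p)}p\Big).
$$
For $p\leq M^{4/j}$ we have $\theta\log p\leq32c$, whence
$p^\theta=1+O(\theta\log p)$. Since $\theta\leq\frac13$, it follows that
\begin{align*}
\sum_a\frac{h(a)\rho_v(a)\kappa(a)}{a^{1-\theta}}
&\leq\prod_{p\leq M^{4/j}}\Big(1+\frac{h(p)\rho_v(p)}p
+O\Big(\frac{\theta\log p}p+\frac1{p^{4/3}}\Big)\Big)\\
&\ll\exp\Big(\sum_{p\leq M}\frac{h(p)\rho_v(p)}p\Big).
\end{align*}
The total is therefore
$\ll M\Pi\sum_{j\ll\log M}j^3(e^{-cj}+M^{-1/24})\ll M\Pi$.
\end{proof}

Our majorant is the multiplicative function $G$ given by
$$
G(p)=1+\chi(p)+p^{-1/2},\qquad G(p^\nu)=(\nu+1)^2\quad(\nu\geq2).
$$
Put $r_0(n)=\sum_{d\mid n}\chi(d)$. Comparing values at prime powers, we see
that $0\leq g\leq r_0$ and that
\begin{equation}\label{eq:G}
r_0(n)\prod_{p\mid n}\Big(1+\frac1{2\sqrt p}\Big)\leq G(n).
\end{equation}
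In the same way, for any $k\geq2$,
\begin{equation}\label{eq:Gk}
r_0(n)\leq G(n)/k\quad\mbox{if $n$ is divisible by the $k$th power of a prime.}
\end{equation}

\begin{lemma}\label{l:upper}
For $T\geq1$ we have
\begin{align}
\sum_{\x\in\Zp,\ |\x|\leq T}G(F(\x))&\ll T^2,\label{eq:U1}\\
\sum_{\x\in\ZZ^2,\ |\x|\leq T}\tau(v)^2\tau(C(\x))^4&\ll T^2(\log2T)^{48}.
\label{eq:U2}
\end{align}
For any bounded Jordan measurable set $\cE$ we have
\begin{equation}\label{eq:U3}
\limsup_{T\to\infty}\frac1{T^2}\sum_{\x\in\Zp\cap T\cE}G(F(\x))\ll\vol(\cE),
\end{equation}
with an implied constant independent of $\cE$.
\end{lemma}

\begin{proof}
Since $G(p^\nu)\asymp_p(\nu+1)^2$, we deduce from \eqref{eq:gcd} that
$G(F(\x))\ll G(v)G(C(\x))$ on $\Zp$. Let $I\times J\subset[-M^2,M^2]^2$ be a
square of side $M\geq2$. We apply Lemma \ref{l:erdos} first to $C$ and $G$,
and then to the linear form and $G\kappa$, with second variable $1$. Both
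functions are $1+\chi(p)+O(p^{-1/2})$ at primes, so the exponential factors
are bounded. Hence the primitive points of the square contribute
$$
\ll M\sum_{v\in J}G(v)\kappa(v)\ll M^2.
$$
This gives \eqref{eq:U1}. It also gives \eqref{eq:U3}, on covering $\cE$ by
finitely many squares of total area close to $\vol(\cE)$.

The same two steps, with $\tau^4$ and $\tau^2\kappa$, bound the primitive
terms of \eqref{eq:U2} by $O(T^2(\log2T)^{45+3})$. Replacing $\x$ by $m\x$
multiplies the summand by at most $\tau(m)^{14}$, and
$\sum_m\tau(m)^{14}m^{-2}$ converges.
\end{proof}

\section{Divisors near the square root}\label{s:middle}

Fix $w\geq R$. In this section and the next, implied constants may depend on
$w$. For a non-zero integer $n$ let
$n^\flat=n\prod_{p\leq w}p^{-\nu_p(n)}$, which has the same sign as $n$. Let
$\chi_w$ be the product of $\chi$ and the principal character modulo
$\prod_{p\leq w}p$. For $n\in\NN$ we put
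$$
r_w(n)=\sum_{d\mid n}\chi_w(d)=r_0(n^\flat),\qquad
\Delta(n;D)=\sum_{\substack{d\mid n\\ D<d\leq2D}}\chi_w(d).
$$

\begin{lemma}\label{l:hooley}
If $T\geq8$ and $T^{1/3}\leq D\leq T^{2/3}$, then
$$
\sum_{n\leq T}|\Delta(n;D)|\ll T(\log T)^{-1/24}.
$$
\end{lemma}

\begin{proof}
We show that $\Delta(n;D)$ has bounded mean square and sparse support. Expand
the square, and write the two divisors as $ma$ and $mb$ with $\gcd(a,b)=1$.
This gives
$$
\sum_{n\leq T}\Delta(n;D)^2\leq\sum_{ma\leq2D}
\Bigg|\sum_{\substack{D/m<b\leq2D/m\\ \gcd(a,b)=1}}
\chi_w(b)\Big\lfloor\frac T{mab}\Big\rfloor\Bigg|.
$$
By M\"obius inversion, the sum of $\chi_w(b)$ over the $b$ coprime to $a$ in
any interval is $O(\tau(a))$. The weights $\lfloor T/mab\rfloor$ are monotonic
in $b$ and at most $T/aD$, so the inner sum is $O(\tau(a)T/aD)$. There are at
most $2D/a$ choices of $m$ for each $a$. Hence
$$
\sum_{n\leq T}\Delta(n;D)^2\ll T\sum_a\frac{\tau(a)}{a^2}\ll T.
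$$

Let $\mathcal H$ be the set of $n\leq T$ with a divisor in $(D,2D]$. We use
the standard bound $\sum_{n\leq x}y^{\Omega(n)}\ll_yx(\log x)^{y-1}$, valid
for $x\geq2$ and $0<y<2$ (see \cite[Corollary 2.15]{MV}). By Cauchy's
inequality,
\begin{align*}
(\#\mathcal H)^2
&\leq\sum_{n\leq T}\Big(\frac32\Big)^{\Omega(n)}
\sum_{d\leq2D}\Big(\frac23\Big)^{\Omega(d)}
\sum_{e\leq T/D}\Big(\frac23\Big)^{\Omega(e)}
\ll T^2(\log T)^{\frac12-\frac13-\frac13}.
\end{align*}
Thus $\#\mathcal H\ll T(\log T)^{-1/12}$, and the lemma follows from a second
application of Cauchy's inequality.
\end{proof}

\section{Level of distribution}\label{s:lod}

In addition to $w$, we now fix a closed square $\cB$ on which $v>0$ and
$C(\x)>0$, a modulus $W$ whose prime factors are exactly the primes
$p\leq w$, and a class $\ba\in(\ZZ/W\ZZ)^2$ with $\gcd(a_1,a_2,W)=1$. Implied
constants in this section may depend on all of these. Put
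$$
\gamma=\frac1{W^2}\prod_{p>w}\Big(1-\frac1{p^2}\Big),\qquad
\Psi(q)=q\prod_{p\mid q}\Big(1+\frac1p\Big).
$$
We call a region \emph{admissible} if it has the form
$$
\cA=\{\x\in T\cB: v>s,\ C(\x)>s'\}
$$
for some $s,s'\in\RR$. Let $U(d,e;\cA)$ be the number of $\x\in\Zp\cap\cA$
such that $\x\equiv\ba\pmod W$, $d\mid v$ and $e\mid C(\x)$. A dash on a sum
over $d,e$ means that $d$, $e$ and $W$ are pairwise coprime.

\begin{lemma}\label{l:lod}
If $T\geq2$, $1\leq D\leq E$ and $DE\leq T^2$, then
$$
\sideset{}{'}\sum_{d\leq D,\ e\leq E}\ \sup_{\cA}
\Big|U(d,e;\cA)-\frac{\gamma\rho(e)\vol(\cA)}{\Psi(de)}\Big|
\ll T\sqrt{DE}\,(\log T)^{49},
$$
where $\cA$ runs over admissible regions.
\end{lemma}

\begin{proof}
For a lattice $\Gamma$, let $\lambda(\Gamma)$ be the least value of $|\x|$ on
its non-zero vectors. By Minkowski's theorem
$\lambda(\Gamma)^2\leq\det\Gamma$. The boundary of $\cA$ is covered by $O(1)$
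arcs of length $O(T)$, the curved one being a dilate of a fixed arc of
$C(\x)=1$. A reduced basis of $\Gamma$ is carried to the standard basis by a
linear map of norm $O(1/\lambda(\Gamma))$. Hence any translate of $\Gamma$ has
\begin{equation}\label{eq:lattice}
\frac{\vol(\cA)}{\det\Gamma}+O\Big(1+\frac T{\lambda(\Gamma)}\Big)
\end{equation}
points in $\cA$.

If $\x$ is counted by $U(d,e;\cA)$, then $\gcd(v,e)=1$ by \eqref{eq:gcd}. So
$\x$ lies in exactly one of the $\rho(e)$ lattices
$$
\Lambda=\{\x\in\ZZ^2: d\mid v,\ e\mid u-\ell v\},
$$
where $\ell$ is a root of $C(x,1)$ modulo $e$. Put $q=de$ and
$\lambda=\lambda(\Lambda)$. We detect primitivity by summing $\mu(m)$ over
$m\mid\x$, and only $m$ coprime to $W$ can occur. Since $\ZZ^2/\Lambda$ is
cyclic of order $q$, we have $m\x'\in\Lambda$ if and only if
$\gcd(m,q)\x'\in\Lambda$, for $\x'\in\ZZ^2$. The lattice
$\Lambda_m=\Lambda\cap m\ZZ^2$ therefore satisfies
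$$
\det\Lambda_m=\frac{m^2q}{\gcd(m,q)},\qquad
\lambda(\Lambda_m)\geq k\lambda,\quad\mbox{where }k=\frac m{\gcd(m,q)}.
$$
Its points congruent to $\ba$ form a translate of $W\Lambda_m$. Writing
$\xi=T/k\lambda$, we claim that the number of them in $\cA$ is
$$
\frac{\gcd(m,q)\vol(\cA)}{W^2m^2q}+O(\min\{\xi,\xi^2\}).
$$
For $\xi\gg1$ this follows from \eqref{eq:lattice}. If $\xi$ is sufficiently
small then there are no such points, because $\mathbf 0\notin\cA$, and the
main term is $O(\xi^2)$ by Minkowski's theorem.

Now multiply by $\mu(m)$ and sum over $m$ coprime to $W$. The main terms add
up to $\gamma\vol(\cA)/\Psi(q)$. Each $k$ arises from at most $\tau(q)$ values
of $m$, so the errors add up to $O(\tau(q)\lambda^{-1}T\log T)$. With
$Q=\sqrt{DE}$, it remains to show that
$$
\sideset{}{'}\sum_{d\leq D,\ e\leq E}\ \sum_{\ell}
\frac{\tau(d)\tau(e)}{\lambda(\Lambda)}\ll Q(\log T)^{48}.
$$

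Choose a shortest non-zero vector $\x$ in each $\Lambda$, and group the terms
according to $\x$. We have $|\x|\leq Q$, $d\mid v$ and $e\mid C(\x)$, with
$C(\x)\neq0$. Since $\rho(e)\leq\tau(e)^2$, the vectors with $v\neq0$
contribute at most
$$
\sum_{|\x|\leq Q,\ v\neq0}\frac{\tau(v)^2\tau(C(\x))^4}{|\x|}
\ll Q(\log T)^{48},
$$
by \eqref{eq:U2} and partial summation. If $v=0$ then $e\mid u$, and such
vectors contribute
$$
\ll\sum_{d\leq D}\tau(d)\sum_{1\leq u\leq Q}\frac{\tau(u)^4}u
\ll D(\log T)^{17}.
$$
This is acceptable because $D\leq Q$.
\end{proof}

The main terms lead to the sum
$$
\fS_w(D,E)=\sideset{}{'}\sum_{d<D,\ e<E}\frac{\chi(de)\rho(e)}{\Psi(de)}.
$$

\begin{lemma}\label{l:series}
As $\min\{D,E\}\to\infty$, the sum $\fS_w(D,E)$ tends to a limit $\fS_w$.
Moreover $\fS_w\to1$ as $w\to\infty$.
\end{lemma}

\begin{proof}
The summand is multiplicative in the pair $(d,e)$. Its generating series at
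$p$ is $S_p=1$ if $p\leq w$, and otherwise
$$
S_p(\xi,\eta)=1+\frac p{p+1}\sum_{\nu\geq1}
\frac{\chi(p)^\nu}{p^\nu}\big(\xi^\nu+\rho(p)\eta^\nu\big).
$$
Let $h(a,b)$ be the multiplicative function with generating series
$$
S_p(\xi,\eta)\Big(1-\frac{\chi(p)\xi}p\Big)
\prod_{\mathfrak p\mid p}
\Big(1-\Big(\frac{\chi(p)\eta}p\Big)^{\deg\mathfrak p}\Big),
$$
where $\mathfrak p$ runs over prime ideals of $K$. For $p>w$ the linear terms
cancel up to $O(p^{-2})$, so the non-constant coefficients have absolute sum
$O(p^{-2})$. Hence $\sum_{a,b}|h(a,b)|<\infty$. By construction,
$$
\fS_w(D,E)=\sum_{a,b}h(a,b)\sum_{n<D/a}\frac{\chi(n)}n
\sum_{\Nm\mathfrak a<E/b}\frac{\chi(\Nm\mathfrak a)}{\Nm\mathfrak a}.
$$
By \eqref{eq:L} and dominated convergence this tends to
$$
L(1,\chi)L_K(1,\chi)\sum_{a,b}h(a,b)=\prod_{p>w}S_p(1,1).
$$
The right hand side is the tail of a fixed convergent product, since
$S_p(1,1)=1+\chi(p)(1+\rho(p))/p+O(p^{-2})$.
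\end{proof}

We can now prove the one asymptotic formula over the base that we need.

\begin{lemma}\label{l:class}
Suppose that on the class $\x\equiv\ba\pmod W$ the valuations $\nu_p(v)$ and
$\nu_p(C(\x))$ are constant for each $p\leq w$, and that
$v^\flat\equiv C(\x)^\flat\equiv1\pmod4$ there. Then
$$
\lim_{T\to\infty}\frac1{T^2}
\sum_{\substack{\x\in\Zp\cap T\cB\\ \x\equiv\ba\ (\mathrm{mod}\ W)}}r_w(F(\x))
=4\gamma\,\fS_w\vol(\cB).
$$
\end{lemma}

\begin{proof}
Write $C=C(\x)$. By \eqref{eq:gcd} we have $r_w(F(\x))=r_w(v)r_w(C)$. Choose
irrational numbers
$$
Y_1\asymp T^{1/2}(\log T)^{-100},\qquad
Y_2\asymp T^{1/2}(\log T)^{100},\qquad Y_3\asymp T^{3/2},
$$
with $Y_2/Y_1$ a power of $2$, and let
$s(n;Y)=\sum_{d\mid n,\,d<Y}\chi_w(d)$. If $n>0$ and
$n^\flat\equiv1\pmod4$, then $\chi(d)=\chi(n^\flat/d)$ for all
$d\mid n^\flat$. Passing to complementary divisors, we obtain
\begin{align*}
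r_w(v)&=s(v;Y_1)+s(v;v^\flat/Y_2)
+\sum_{\substack{d\mid v\\ Y_1<d\leq Y_2}}\chi_w(d),\\
r_w(C)&=s(C;Y_3)+s(C;C^\flat/Y_3).
\end{align*}

The third term in $r_w(v)$ is a sum of $O(\log\log T)$ terms $\Delta(v;D)$.
For each $v$, Lemma \ref{l:erdos} with $h=r_w$ shows that the sum of $r_w(C)$
over $u$ is $\ll\kappa(v)T\ll T(\log\log T)^3$. By Lemma \ref{l:hooley}, the
third term therefore contributes
$$
\ll T^2(\log\log T)^4(\log T)^{-1/24}=o(T^2).
$$

We are left with four sums of the form
$\sum_\x s(v;D(\x))\,s(C;E(\x))$. By the hypothesis on the valuations,
$D(\x)$ is a constant or a constant multiple of $v$, and $E(\x)$ is a constant
or a constant multiple of $C(\x)$. We regard them as functions on $T\cB$,
where they satisfy
$$
D(\x)\asymp T^{1/2}(\log T)^{-100},\qquad E(\x)\asymp T^{3/2}.
$$
Take the divisors $d\mid v$ and $e\mid C$ to the outside. They are coprime by
\eqref{eq:gcd}, and the conditions $D(\x)>d$ and $E(\x)>e$ define an
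admissible region. By Lemma \ref{l:lod}, each of the four sums equals
$$
\gamma\int_{T\cB}\fS_w(D(\x),E(\x))\,\dif\x+O\Big(\frac{T^2}{\log T}\Big).
$$
The integrand tends to $\fS_w$ uniformly, by Lemma \ref{l:series}.
\end{proof}

\section{Restoring the small primes}\label{s:small}

In this section we prove Theorem \ref{mean}, starting with the product $\fS$.
As $F$ is separable, Hensel's lemma shows that the primitive $\x\in\ZZ_p^2$
with $p^\nu\mid F(\x)$ have measure $O(p^{-\nu})$. When $\nu=1$ and $p\nmid R$
the measure is $(1+\rho(p))(p-1)/p^2$. Hence each $\sigma_p$ is finite, and
$$
\sigma_p=1+\frac{\chi(p)(1+\rho(p))}p+O\Big(\frac1{p^2}\Big).
$$
Also $F(1,c_0p^4)\in c_0^2p^4(1+p^4\ZZ_p)$ is a non-zero square in $\QQ_p$.
Thus $g_p(F(\x))\geq1$ near this point, and $\sigma_p>0$. It follows that
$\fS$ converges to a positive number.

The set $\cR$ contains a finite disjoint union of closed squares whose
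complement in $\cR$ has arbitrarily small area. Since $g\leq G$, the bound
\eqref{eq:U3} allows us to assume that $\cR$ is a closed square $\cB$. On
$\cB$ the forms $v$ and $C(\x)$ have the same constant sign. As
$F(-\x)=F(\x)$, we may take both to be positive.

For $w\geq R$ and an integer $k\geq2$, put
$$
\Theta(\x)=\prod_{p\leq w}g_p(F(\x))
$$
if $p^k\nmid F(\x)$ for all $p\leq w$, and $\Theta(\x)=0$ otherwise. We claim
that when $n=F(\x)>0$ we have
\begin{equation}\label{eq:approx}
|g(n)-\Theta(\x)r_w(n)|\leq\Big(\frac1k+\frac4{\sqrt w}\Big)G(n).
\end{equation}
If $p^k\mid n$ for some $p\leq w$, this follows from \eqref{eq:Gk}. Otherwise
$g(n)$ is obtained from $\Theta(\x)r_w(n)\leq r_0(n)$ on multiplying by a
factor in $[1-2/p,1]$ for each prime $p>w$ dividing $n$. The difference is
then at most
$$
r_0(n)\sum_{p\mid n,\ p>w}\frac2p
\leq\frac{4r_0(n)}{\sqrt w}\sum_{p\mid n}\frac1{2\sqrt p},
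$$
and the claim follows from \eqref{eq:G}.

Take $W=\prod_{p\leq w}p^{k+1}$, so that $\Theta$ is periodic modulo $W$. Let
$\ba$ be a primitive class with $\Theta(\ba)\neq0$. For $p\leq w$ the
valuations $\nu_p(v)$ and $\nu_p(C(\x))$ are less than $k$ on this class. They
are therefore constant on it, and so are $v^\flat$ and $C(\x)^\flat$ modulo
$4$. Since $\Theta(\ba)\neq0$, the odd part of $F(\x)$ is $1$ modulo $4$, and
each prime $p\leq w$ with $p\equiv3\pmod4$ divides it to an even power. Hence
$F(\x)^\flat\equiv1\pmod4$, which means that
$$
v^\flat\equiv C(\x)^\flat\equiv\epsilon(\ba)\pmod4
$$
for a sign $\epsilon(\ba)$. If $\epsilon(\ba)=1$ then Lemma \ref{l:class}
applies. If $\epsilon(\ba)=-1$ then $r_w(v)=0$ for all points of the class in
$T\cB$, and the class contributes nothing. Now $\Theta(-\ba)=\Theta(\ba)$ and
$\epsilon(-\ba)=-\epsilon(\ba)$, so each sign carries half of the total weight.
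Consequently
\begin{align*}
\lim_{T\to\infty}\frac1{T^2}\sum_{\x\in\Zp\cap T\cB}\Theta(\x)r_w(F(\x))
&=2\gamma\,\fS_w\vol(\cB)\sum_{\ba}\Theta(\ba)\\
&=2\,\fS_w\vol(\cB)\prod_{p>w}\Big(1-\frac1{p^2}\Big)
\prod_{p\leq w}\sigma_{p,k},
\end{align*}
by the Chinese remainder theorem. Here $\ba$ runs over primitive classes, and
$\sigma_{p,k}$ is the integral $\sigma_p$ restricted to $p^k\nmid F(\x)$.

By \eqref{eq:approx} and \eqref{eq:U3}, the upper and lower limits of
$T^{-2}\sum g(F(\x))$ differ from this value by $O(k^{-1}+w^{-1/2})$, with an
implied constant independent of $k$ and $w$. Let $k\to\infty$, so that
$\sigma_{p,k}\to\sigma_p$, and then let $w\to\infty$. Since $\fS_w\to1$, we
obtain Theorem \ref{mean}.

\section{Passage to the conics}\label{s:conics}

We return to the original coordinates, in which $F(u,v)=v^4f(u/v)$. The bound
\eqref{eq:U1} remains valid. The surface $X$ is the quotient of
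$$
y^2+z^2=t^2F(u,v),\qquad(u,v)\neq\mathbf 0,\quad(y,z,t)\neq\mathbf 0,
$$
by the action
$(u,v;y,z,t)\mapsto(\lambda u,\lambda v;\mu y,\mu z,\mu\lambda^{-2}t)$ of
$\mathbb G_m^2$. Its anticanonical morphism is
$$
\psi=(v^2t:uvt:u^2t:y:z):X\to\PP^4.
$$
Every rational point has exactly four integral representatives in which
$\x=(u,v)$ and $(y,z,t)$ are primitive, and for these the five coordinates of
$\psi$ are coprime. As in \cite[\S5]{BB}, the height is defined by the norm
$$
\|(x_0,\ldots,x_4)\|
=\max\{|x_0|,|x_1|,|x_2|,\delta^{-1}|x_3|,\delta^{-1}|x_4|\},
$$
where the role of $\delta$ is to make the last two entries redundant on
$X(\RR)$. Any $\delta$ with $\delta^2\geq\max_{|\x|\leq1}|F(\x)|$ will do. The
height is then $|t|\,|\x|^2$.

For $n\in\NN$, let $N_n(T)$ be the number of primitive $(y,z,t)\in\ZZ^3$ with
$y^2+z^2=nt^2$ and $0<t\leq T$. No rational point of $X$ has $t=0$ or
$F(\x)<0$, and exactly one has $F(\x)=0$. Thus
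\begin{equation}\label{eq:fibres}
N(B)=\frac12\sum_{\substack{\x\in\Zp,\ |\x|\leq\sqrt B\\ F(\x)>0}}
N_{F(\x)}\Big(\frac B{|\x|^2}\Big)+O(1).
\end{equation}

\begin{lemma}\label{l:conic}
Uniformly for $n\in\NN$ and $T>0$, we have
$$
N_n(T)=\frac4\pi\,g(n)T+O\big(G(n)T^{3/4}\big).
$$
\end{lemma}

\begin{proof}
We may assume that every prime $p\equiv3\pmod4$ divides $n$ to an even power,
since otherwise $N_n(T)=g(n)=0$. Then $g_p(n)=1$ unless $p\equiv1\pmod4$.

The primitive triples with $t>0$ correspond to the elements $\xi=(y+iz)/t$ of
$\QQ(i)$ of norm $n$, with $t$ the least positive integer such that
$t\xi\in\ZZ[i]$. Up to the four units, $\xi$ is determined by its valuations,
and these may be chosen independently above different rational primes. Above
an inert or ramified prime there is one choice, and it is non-negative. Above
a split prime $p$, with $\nu=\nu_p(n)$, the two valuations are $j$ and $\nu-j$
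for an arbitrary $j\in\ZZ$, and then $\nu_p(t)=\max\{0,-j,j-\nu\}$. For
$s>1$ it follows that
$$
\sum_\xi\frac1{t^s}
=4\prod_{p\equiv1\ (\mathrm{mod}\ 4)}\Big(\nu_p(n)+1+\frac2{p^s-1}\Big)
=4\zeta(s)L(s,\chi)\sum_{m=1}^\infty\frac{b(m)}{m^s},
$$
where
$$
\sum_{m=1}^\infty\frac{b(m)}{m^s}=\frac1{(1+2^{-s})\zeta(2s)}
\prod_{\substack{p\mid n\\ p\equiv1\ (\mathrm{mod}\ 4)}}
\Big(1+\nu_p(n)\frac{1-p^{-s}}{1+p^{-s}}\Big).
$$
From this formula and \eqref{eq:G} we read off that
$$
\sum_m\frac{b(m)}m=\frac{4g(n)}{\pi^2},\qquad
\sum_m\frac{|b(m)|}{m^{3/4}}
\ll r_0(n)\prod_{p\mid n}\Big(1+\frac2{p^{3/4}-1}\Big)\ll G(n).
$$
The coefficients of $4\zeta(s)L(s,\chi)$ count representations as a sum of two
squares. By Gauss's estimate for the circle problem, their sum up to $x$ is
$\pi x+O(x^{3/4})$ for every $x>0$. We take $x=T/m$, multiply by $b(m)$ and
sum over $m$.
\end{proof}

Insert Lemma \ref{l:conic} into \eqref{eq:fibres}. By \eqref{eq:U1} and
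partial summation, the error terms contribute
$$
\ll B^{3/4}\sum_{\x\in\Zp,\ |\x|\leq\sqrt B}\frac{G(F(\x))}{|\x|^{3/2}}\ll B.
$$
Let $V$ be the area of $\cR=\{\x\in\RR^2:|\x|\leq1,\ F(\x)>0\}$, which is
positive. Theorem \ref{mean} and partial summation now give
\begin{equation}\label{eq:final}
N(B)=\frac{2B}\pi\sum_{\x\in\Zp\cap\sqrt B\cR}\frac{g(F(\x))}{|\x|^2}+O(B)
\sim\frac{4V\fS}\pi\,B\log B.
\end{equation}

\section{The leading constant}\label{s:peyre}

It remains to check that $c_X=4V\fS/\pi$. When $F$ is the product of a linear
form and an irreducible cubic form, one has $H^1(\QQ,\Pic\overline X)=0$, and
$X$ satisfies weak approximation by the theorem of Colliot-Th\'el\`ene, Sansuc
and Swinnerton-Dyer \cite{CSS} (see also \cite[Chapter 7]{Sk}). Peyre's
definition \cite{P} thus reads
$$
c_X=\alpha(X)\lim_{s\to1}(s-1)^{r_X}L(s,\Pic\overline X)\cdot
\omega_\infty\prod_p\frac{\omega_p}{L_p(1,\Pic\overline X)}.
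$$
Here $\omega_\infty$ and $\omega_p$ are the Tamagawa volumes of $X(\RR)$ and
$X(\QQ_p)$, and $(r_X-1)!\,\alpha(X)$ is the integral of
$e^{\langle K_X,\cdot\rangle}$ over the dual of the effective cone.

Let $\Phi$ be the fibre $v=0$ and let $Z$ be the curve $t=0$. The closed
fibres of $X\to\PP^1$ are integral, because $i$ lies in neither $\QQ$ nor $K$.
There is no section, because the fibre $L=0$ has no smooth rational point. So
$Z$ generates the Picard group of the generic fibre, $Z$ and $\Phi$ form a
basis of $\Pic X$, and $r_X=2$. The form $\dif x\wedge\dif z/2y$ on
\eqref{eq:chat} has divisor $-Z-2\Phi$. Hence $-K_X=Z+2\Phi$, and the inverse
of this form is the section $v^2t$.

We have $\Phi^2=0$ and $Z\cdot\Phi=2$. Since $\psi$ contracts $Z$, we also have
$Z^2=-4$. An integral curve other than $Z$, of class $aZ+b\Phi$, meets $\Phi$
and $Z$ non-negatively, so that $b\geq2a\geq0$. The effective cone is
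therefore spanned by $Z$ and $\Phi$, and
$$
\alpha(X)=\int_0^\infty\!\!\int_0^\infty e^{-a-2b}\,\dif a\,\dif b=\frac12.
$$
A basis of $\Pic\overline X\otimes\QQ$ is given by $Z$, $\Phi$ and the
differences of the two components of each of the four singular fibres. Up to
the Euler factor at $2$, it follows that
$L(s,\Pic\overline X)=\zeta(s)^2L(s,\chi)L_K(s,\chi)$. The Euler products of
the last two factors converge at $s=1$ to their values there, whence
\begin{equation}\label{eq:cX}
c_X=\frac{\omega_\infty}2\prod_p\Big(1-\frac1p\Big)^2\omega_p.
\end{equation}

At each place the Tamagawa measure on \eqref{eq:chat} is
$|\dif x\,\dif z/2y|$ divided by the norm of $(1,x,x^2,y,z)$. At the real
place this norm is $\max\{1,x^2\}$, and $|\dif z/2y|$ gives each circle mass
$\pi$. Therefore
$$
\omega_\infty=\pi\int_{f(x)>0}\frac{\dif x}{\max\{1,x^2\}}=\pi V,
$$
as one sees by putting $u=xv$ in the integral defining $V$.

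At a prime $p$ we write $x=u/v$ with $\x\in\ZZ_p^2$ primitive, and replace
$(y,z)$ by $v^{-2}(y,z)$. The measure $|\dif x|_p/\max\{1,|x|_p^2\}$ is
$(1-1/p)^{-1}$ times the image of Haar measure on the primitive vectors. By
Fubini's theorem,
$$
\omega_p=\Big(1-\frac1p\Big)^{-1}
\int_{\ZZ_p^2\setminus p\ZZ_p^2}m_p(F(\x))\,\dif\x,\qquad
m_p(n)=\int_{y^2+z^2=n}\frac{|\dif z/2y|_p}{\max\{1,|y|_p,|z|_p\}}.
$$
In terms of $\xi=y+iz$ we have $\dif z/2y=\dif\xi/2i\xi$, which is unchanged
when $\xi$ is multiplied by a constant. If $p\equiv1\pmod4$, then $\xi$ runs
over $\QQ_p^\times$. Sorting by $j=\nu_p(\xi)$ and writing $\nu=\nu_p(n)$, we
find that
$$
m_p(n)=\Big(1-\frac1p\Big)\sum_{j\in\ZZ}p^{-\max\{0,-j,j-\nu\}}
=\Big(1+\frac1p\Big)g_p(n).
$$
For the other primes $\QQ_p(i)$ is a field with valuation ring $\ZZ_p[i]$, so
all solutions are integral. In these cases $g_p$ is the indicator function of
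the norms, and the invariance gives $m_p(n)=m_p(1)g_p(n)$. If
$p\equiv3\pmod4$, the circle $y^2+z^2=1$ is smooth modulo $p$ with $p+1$
points, so that $m_p(1)=1+1/p$. If $p=2$, it has four branches, on each of
which one coordinate runs over $4\ZZ_2$ and the other is a unit. Each branch
has mass $\frac12$, so that $m_2(1)=2$.

We conclude that $(1-1/p)^2\omega_p$ equals $(1-p^{-2})\sigma_p$ for odd $p$,
and equals $\sigma_2$ for $p=2$. Hence \eqref{eq:cX} becomes
$$
c_X=\frac{\pi V}2\cdot\frac8{\pi^2}\,\fS=\frac{4V\fS}\pi.
$$
Together with \eqref{eq:final}, this proves Theorem \ref{main}.

\end{document}
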